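\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\tC}{\widetilde C}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\te}{\tilde e}
\newcommand{\ep}{\epsilon}
\newcommand{\FS}{\overline{FS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}
\title{The Prym map for cyclic covers of prime degree and the perfect cone compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map sending a cyclic cover $\pi:\tC\to C$ of prime degree $p$ to $J\tC/\pi^*JC$, as a rational map from admissible covers to the perfect cone compactification. For every $p$, every genus and any branching, we determine its indeterminacy locus and its minimal toric resolution. The indeterminacy locus is the union of the Friedman--Smith loci $\FS_n$ with $2\le n<12/(p+1)$. In particular, the Prym map is a morphism for all $p\ge5$. For \'etale covers, no toroidal compactification has a smaller indeterminacy locus.
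\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Alexeev and Brunyate \cite{ab}, the Torelli map is regular as a map from $\overline M_g$ to the perfect cone compactification of $A_g$; see also \cite{MV}. Prym varieties of \'etale double covers behave differently. Friedman and Smith \cite{fs} found boundary strata $FS_n$, of codimension $n$, along which the Prym map does not extend. For the second Voronoi compactification the indeterminacy locus is $\bigcup_{n\ge2}\FS_n$ \cite{abh,vol}.

Casalaina-Martin, Grushevsky, Hulek and Laza \cite{cghl} took up the perfect cone compactification. They showed that the indeterminacy locus contains $\FS_2\cup\FS_3$ and that any further component has codimension at least $6$ \cite[Thm.~7.1]{cghl}, and they asked whether there are further components \cite[Question~7.4]{cghl}. They also resolved the map away from codimension $4$. Frinak \cite{frinak} improved $6$ to $10$ by computer for base curves of genus $5$, and Zakharov \cite{zak} found the minimal resolution for base curves of genus $4$. In higher degree, the Prym map has been extended over covers whose Prym variety remains compact (see \cite{faber,LO} for degrees $3$ and $7$), while Len, Molcho and Nabijou \cite{LMN} work on a toroidal modification of the space of admissible covers.

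Here we treat cyclic covers $\pi:\tC\to C$ of any prime degree $p$, \'etale or branched, in every genus. We prove the following about the map $\pi\mapsto J\tC/\pi^*JC$.
\begin{itemize}
\item Its indeterminacy locus, as a map to the perfect cone compactification, is
$$
\FS_2\cup\FS_3\ \text{ if }p=2,\qquad \FS_2\ \text{ if }p=3,\qquad \emptyset\ \text{ if }p\ge5
$$
(Theorem \ref{teoind}). Thus for $p\ge5$ no modification of the space of admissible covers is needed. The case of \'etale double covers is the equality asked for in \cite{cghl}.
\item For \'etale covers, this locus lies in the indeterminacy locus for every toroidal compactification (Theorem \ref{teoopt}).
\item At every point, the minimal toric resolution is given by the normal fan of an explicit polyhedron read off from the dual graph (Theorem \ref{teores}).
\end{itemize}

The abelian variety $J\tC/\pi^*JC$ is dual to $(\ker\operatorname{Nm})^0$, so the two define the same period map to the same moduli space. However, their lattices give two perfect cone fans on that space. We use the lattice of the quotient. For $p\le3$ our arguments apply to both fans; for $p\ge5$ the choice matters (Remark \ref{remother}).

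Following \cite{cghl}, we must find a quadratic form for which certain vectors of a $\ZZ[\zeta_p]$-lattice attached to the dual graph are minimal. As in \cite{ab}, we build it from convex combinations of forms on smaller graphs. The main new step is to replace the forms by lower bounds that record only vanishing and divisibility by $1-\zeta_p$. This makes one deletion--contraction induction work for all primes.

Section \ref{secsetup} fixes the setting, and Section \ref{secmon} computes the monodromy cones. Section \ref{seccirc} treats lattices of rank one over $\ZZ[\zeta_p]$, and Section \ref{secweights} contains the induction. The main theorems are proved in Sections \ref{secind} and \ref{secres}. A lemma on edge-connectivity is deferred to Appendix \ref{app}.

\subsection*{Notation}
We work over $\mathbb C$. Let $G=\langle\sigma\rangle$ have prime order $p$, and let $\zeta$ be the image of $\sigma$ in the field $K=\QQ[G]/(\sum_i\sigma^i)$. Put $\OO=\ZZ[\zeta]$ and $\theta=1-\zeta$. Each $1-\zeta^a\ne0$ generates the prime ideal $\theta\OO$, whose residue field is $\mathbb F_p$. Set
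$$
\rho=\frac{p+1}{12},\qquad k=\max(1,1/\rho),\qquad m=\max(2,\lceil k\rceil).
$$
Thus $k=m=\theta\bar\theta$ equals $4$ for $p=2$ and $3$ for $p=3$. For $p\ge5$ we have $1\le k\le m=2$.

\section{Admissible covers and toroidal compactifications}\label{secsetup}

\subsection{Admissible covers}
Let $\overline R$ be a connected component of the coarse moduli space of connected admissible $G$-covers $\pi:\tC\to C$ of stable $r$-pointed curves of genus $g$, branched at every marked point. The corresponding stack is smooth with normal crossing boundary \cite{acv}. The local branches of the boundary correspond to the nodes of $C$, and the equation of a branch is a smoothing parameter for each node of $\tC$ over the given node.

Let $\FS_n\subseteq\overline R$ be the locus where $C$ is a union of two subcurves $C_1,C_2$ such that:
\begin{enumerate}
\item $C_1\cap C_2$ consists of $n$ nodes, over which $\pi$ is \'etale;
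\item $C_1$ contains no marked point, and $\pi^{-1}(C_1)$ is connected;
\item if $r=0$, then $\pi^{-1}(C_2)$ is connected; if $r>0$, then every connected component of $C_2$ contains a marked point.
\end{enumerate}
For $p=2$ and $r=0$ these are the usual Friedman--Smith loci. For $r=0$, the locus $\FS_n$ is nonempty exactly when $1\le n\le g-1$.

\subsection{Toroidal compactifications}
For a smooth cover, the first homology of $J\tC/\pi^*JC$ is $H=H_1(\tC,\ZZ)/H_1(\tC,\ZZ)^G$. We polarize it by identifying $H_\QQ$ with the orthogonal complement of the invariants. The Prym map takes values in the quotient $A$ of Siegel space by $\Sp(H)$. A toroidal compactification $\bar A^\Sigma$ is given by an $\Sp(H)$-invariant compatible collection $\Sigma$ of admissible fans in the spaces $\Sym^2W_\RR$, for $W\subseteq H_\QQ$ isotropic \cite{amrt}. We write $P^\Sigma:\overline R\dashrightarrow\bar A^\Sigma$ for the Prym map and $Ind(P^\Sigma)$ for its indeterminacy locus.

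For a lattice $M$, let $\cK(M)$ be the set of positive definite forms $Q$ on $M_\RR$ with $Q\ge1$ on $M\setminus0$. The \emph{perfect cones} are
$$
\tau(Q)=\RR_{\ge0}\langle v^2: v\in M,\ Q(v)=1\rangle\subseteq\Sym^2M_\RR,\qquad Q\in\cK(M).
$$
They are the normal cones of the locally finite polyhedron $\cK(M)$. That is, for the pairing $\langle Q,v^2\rangle=Q(v)$,
\begin{equation}\label{eqnormal}
q\in\tau(Q)\iff Q\text{ minimizes }\langle\,\cdot\,,q\rangle\text{ on }\cK(M).
\end{equation}
Taking $M=W\cap H$ for each $W$ defines the perfect cone compactification $\bar A^P$ and the map $P^P$.

At a point of $\overline R$, let $\mu$ be the linear map on the orthant indexed by the nodes of $C$ that sends each basis vector to the logarithm of the corresponding monodromy. Its image is the \emph{monodromy cone}.

\begin{fact}[{\cite[Ch.~III, Thm.~7.2]{amrt}, \cite[\S2.3]{cghl}}]\label{fact}
The map $P^\Sigma$ is regular near a point if and only if the monodromy cone lies in a cone of $\Sigma$. The fans $\mu^{-1}\Sigma$ define the minimal toric modification of $\overline R$ resolving $P^\Sigma$.
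\end{fact}

\section{Monodromy cones for cyclic covers}\label{secmon}

\subsection{Graphs with an action of $G$}
A \emph{$G$-graph} is a finite graph $\tG$ with an action of $G$ that is free on unoriented edges, such that $\Gamma=\tG/G$ is connected. We usually denote it by $\Gamma$, and we write $E$ for the edge set of $\Gamma$. A vertex of $\Gamma$ is \emph{fixed} if it has one preimage and \emph{split} otherwise. Let $T$ be the set of fixed vertices.

A subgraph of $\Gamma$ is \emph{balanced} if its preimage consists of $p$ disjoint copies of it, called \emph{sheets}. Equivalently, it has no fixed vertex and all its cycles lift. A connected subgraph is unbalanced exactly when its preimage is connected. We apply these words to vertex sets via induced subgraphs.

For a nonempty proper vertex set $Y$, the \emph{cut} $\delta Y$ is the set of edges joining the two \emph{sides} $Y$ and $Y^c$. A cut is \emph{essential} if both sides are unbalanced. It is an \emph{FS bond} if both sides are also connected. Every essential cut $\delta Y$ contains an FS bond $\delta Y''$: take an unbalanced component $Y'$ of $Y$, and a component $Y''$ of $(Y')^c$ containing an unbalanced component of $Y^c$.

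Let $W=W(\Gamma)$ be the kernel of $\sum\sigma^i$ on $H^1(\tG,\QQ)$, which we identify with the quotient by the invariants. It is a $K$-vector space. For an oriented edge $\te$, let $[\te]\in W$ be the image of the coedge $\te^\vee$. These classes generate $W$. The relations say that $[\te]$ changes sign with the orientation, that $[\sigma\te]=\zeta[\te]$, and that
\begin{equation}\label{eqrel}
\sum_{\te\text{ leaving }\tilde s}[\te]=0\qquad\text{for each vertex }\tilde s\text{ over a split vertex.}
\end{equation}
For $e\in E$, choose an oriented lift and put $\ep_e=[\te]$; this is well defined up to $\pm\zeta^i$. Define the lattice
$$
M=M(\Gamma)=\theta^{-1}\big(W\cap H^1(\tG,\ZZ)\big).
$$
A \emph{cut vector} of $Y$ is a vector $\theta^{-1}\sum_{e\in\delta Y}[\te]$, where the $\te$ are arbitrary lifts oriented away from $Y$. For each vertex $u$, fix a cut vector $\gamma_u$ of $\{u\}$ (zero if $u$ is the only vertex).

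\begin{lem}\label{lemgen}
The lattice $M$ contains all cut vectors. It is generated over $\OO$ by the $\ep_e$ and the $\gamma_t$ with $t\in T$.
\end{lem}
\begin{proof}
For an integral cochain $c$ on $\tG$, put $n_e=\sum_ic(\sigma^i\te)$ and $x_e=\sum_ic(\sigma^i\te)\zeta^i$. The pairs $(n_e,x_e)\in\ZZ\times\OO$ are subject only to $n_e\equiv x_e\bmod\theta$. The class of $c$ lies in $W$ exactly when $(n_e)$ is a coboundary on $\Gamma$, and it then equals $\sum x_e\ep_e$. So $\theta M$ consists of the sums $\sum x_e\ep_e$ for which $(x_e)\in\OO^E$ reduces to an $\mathbb F_p$-coboundary. Hence $M$ contains all cut vectors and is generated by the $\ep_e$ and all $\gamma_u$. If $u$ is split, then $\gamma_u\in\sum\OO\ep_e$ by \eqref{eqrel}.
\end{proof}

We contract or delete an edge of $\Gamma$ by contracting or deleting all its lifts. Contracting an edge inside a side of a cut does not change whether that side is balanced.

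\begin{lem}\label{lemops}
\begin{enumerate}
\item $W(\Gamma/e)$ is the span in $W$ of the $\ep_{e'}$ with $e'\ne e$, and $M(\Gamma/e)=M\cap W(\Gamma/e)$.
\item If $e$ is not a bridge, then $W(\Gamma-e)=W/K\ep_e$, and $M(\Gamma-e)$ is the image of $M$. Moreover, either $\ep_e=0$ or $\ep_e\notin\theta M$.
\item Let $B$ be an FS bond. Let $\Gamma_1,\Gamma_2$ be obtained by contracting one of its two sides, and $\Gamma_0$ by contracting both. Write $W_i=W(\Gamma_i)$ and $M_i=M(\Gamma_i)$. Then $M=M_1+M_2$, $W_1\cap W_2=W_0=K^B$, and
$$
M_0=\OO^B+\OO\,\theta^{-1}(1,\dots,1)
$$
when the edges of $B$ are oriented from one side to the other.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Contraction is surjective on $H_1(\tG,\ZZ)$, so it identifies the new $H^1$ with a saturated sublattice of the old one.

(2) The first sentence follows from the presentation of $W$ and Lemma \ref{lemgen}. If $\Gamma-e$ is balanced and $\Gamma$ is not, then summing \eqref{eqrel} over a sheet gives $(1-\zeta^a)\ep_e=0$ with $\zeta^a\neq1$. In the other cases, the ends of $\te$ are joined by a path lying over $\Gamma-e$. On the resulting cycle, $\ep_e=\te^\vee-\frac1p\sum_i(\sigma^i\te)^\vee$ takes the value $1-\frac1p\notin\ZZ$.

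(3) A contracted side becomes a single fixed vertex. The presentation shows that $W$ is the pushout of $W_1$ and $W_2$ over $W_0$. The rest follows from Lemma \ref{lemgen}.
\end{proof}

\begin{lem}\label{lemavg}
Let $p\le3$, let $B$ be an FS bond, and let $Q\in\cK(M)$ be $G$-invariant. Then $\sum_{e\in B}Q(\ep_e)\ge k$. If equality holds, then $Q=1$ on all cut vectors of $B$, and the lines $K\ep_e$, $e\in B$, are mutually orthogonal.
\end{lem}
\begin{proof}
The cut vectors are nonzero by Lemma \ref{lemops}(3), and the mean of $Q$ over them is $\frac1k\sum_BQ(\ep_e)$. This gives the inequality and the first consequence of equality. For the second, fix the lifts of two edges and average over the other lifts.
\end{proof}

\subsection{The monodromy cone}
The \emph{reduced graph} of an admissible cover is obtained from the dual graph of $\tC$ by contracting the $G$-fixed edges and identifying all vertices that carry ramification points over the marked points. It is a $G$-graph. By the definitions, the cover lies in $\FS_n$ if and only if its reduced graph has an FS bond with $n$ edges.

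For $v\in W$ put $q(v)=\frac1p\sum_i(\zeta^iv)^2\in\Sym^2W_\RR$. Then $\langle Q,q(v)\rangle=Q(v)$ for every $G$-invariant form $Q$. The next result is in \cite{abh} and \cite[\S4]{cghl} for \'etale double covers.

\begin{pro}\label{promon}
Let $\Gamma$ be the reduced graph of an admissible cover. The span of the vanishing cycles in $H_\QQ$ is $W(\Gamma)$, and its intersection with $H$ is $M(\Gamma)$. Ramified nodes have trivial monodromy on $H$, and, up to a positive factor, $\mu(a)=\sum_{e\in E}a_e\,q(\ep_e)$.
\end{pro}
\begin{proof}
Let $\pi:\widetilde X\to X$ be a nearby smooth cover. The vanishing cycles span a copy of $H^1$ of the dual graph of $\tC$. Those of fixed edges are invariant, and fixed vertices impose no relation modulo invariants. This identifies the span with $W$. The assertions about monodromy are then the Picard--Lefschetz formula.

The dual lattice of $H$ is $\ker\pi_*\subseteq H_1(\widetilde X,\ZZ)$. We claim that
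$$
\ker\pi_*=(1-\sigma)H_1(\widetilde X,\widetilde X^G;\ZZ).
$$
The inclusion $\supseteq$ is clear. For the other, lift a triangulation of $X$ having the branch points among its vertices. After subtracting a boundary, a cycle $z$ representing a class in $\ker\pi_*$ satisfies $\pi_*z=0$ as a chain. Then $z=(1-\sigma)y$ with $\partial y$ invariant. Adding $G$-orbits of paths to $y$, we move the free orbits in $\partial y$ into a single fiber, which we take to be a fixed point if there is one. If there is none, then $\partial y$ becomes zero, because it has degree zero. This proves the claim.

As $y$ runs over $H_1(\widetilde X,\widetilde X^G;\ZZ)$, its intersection numbers with the non-fixed vanishing cycles run over exactly the integral $1$-cycles of $\tG$. So $v\in W$ lies in $H$ if and only if $(1-\zeta^{-1})v$ is integral on $H_1(\tG,\ZZ)$, that is, $v\in M$.
\end{proof}

\section{Circuits and quadratic forms}\label{seccirc}

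\subsection{Two forms on $K$}
For $x=\sum_{i=0}^{p-1}x_i\zeta^i$ with $x_i\in\QQ$, put
$$
\|x\|^2=\frac{\operatorname{Tr}(x\bar x)}{p-1}=\frac1{p-1}\sum_{i<j}(x_i-x_j)^2,\qquad \alpha(x)=\frac{p-1}{2p}\|x\|^2.
$$
The following facts are classical. The constant $\rho$ is the squared covering radius of $\OO$; compare \cite{lenstra}.

\begin{lem}\label{lemnorm}
\begin{enumerate}
\item $\|x\|^2\ge1$ on $\OO\setminus0$, with equality at $\pm\zeta^i$.
\item $\|x\|^2\ge\rho$ on $\theta^{-1}\OO\setminus\OO$, with equality at $\pm\zeta^i/(1-\zeta^a)$.
\item $\alpha\ge1$ on $\theta\OO\setminus0$, with equality exactly at the nonzero $\zeta^i-\zeta^j$. On $\theta^2\OO\setminus0$ we have $\alpha\ge m\ge k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) At least $p-1$ of the integers $x_i-x_j$ are nonzero.

(2) The condition on $x$ says that all $x_i-x_{i-1}$, with indices modulo $p$, are congruent modulo $\ZZ$ to one number $c/p$ with $p\nmid c$. So the $p(x_i-x_0)$ are distinct integers, and
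$$
\sum_{i<j}(x_i-x_j)^2\ge p^{-2}\sum_{i<j}(i-j)^2=\frac{p^2-1}{12}.
$$
Equality holds for $1/(1-\zeta^a)=-\frac1p\sum_i i\zeta^{ai}$.

(3) The elements of $\theta\OO$ are the sums with $x_i\in\ZZ$ and $\sum x_i=0$. For these, $\alpha(x)=\frac12\sum x_i^2\in\ZZ$, which gives the first sentence. Since the nonzero $\zeta^i-\zeta^j$ do not lie in $\theta^2\OO$, we get $\alpha\ge2$ on $\theta^2\OO\setminus0$. For $p\le3$, use $\alpha(\theta x)=m\,\alpha(x)$.
\end{proof}

The expression $q(xv)=\frac1p\sum_i(\zeta^ix\bar xv)(\zeta^iv)$ is $\QQ$-linear in $x\bar x$. Averaging over the conjugates of $x=\theta^{-1}$ therefore gives
\begin{equation}\label{eqgalois}
\rho\,q(v)=\frac1{p-1}\sum_{a=1}^{p-1}q\Big(\frac{v}{1-\zeta^a}\Big).
\end{equation}

\subsection{Circuits}
A \emph{circuit} is a nonzero $K$-linear map $f:W\to K$ whose support $\{e:f(\ep_e)\ne0\}$ is minimal. Equivalently, $\ker f$ is a hyperplane spanned by some of the $\ep_e$. The possible supports are the circuits of Zaslavsky's frame matroid \cite{zas}; we also need the values.

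\begin{lem}\label{lemtypes}
After scaling, every circuit has one of the following types.
\begin{enumerate}
\item[(I)] $f(M)=\theta\OO$, every $f(\ep_e)$ has the form $\zeta^i-\zeta^j$, and the support contains no bridge of $\Gamma$.
\item[(II)] $f(M)=\theta^{-1}\OO$, and there are $a,b\not\equiv0\bmod p$ such that each nonzero $f(\ep_e)$ is, up to a factor $\pm\zeta^i$, one of $1$, $1/(1-\zeta^a)$, $1/(1-\zeta^b)$. On a bridge of $\Gamma$ in the support it is $\pm\zeta^i$.
\end{enumerate}
\end{lem}
\begin{proof}
Cut the support apart at the fixed vertices, creating free ends. By \eqref{eqrel} and minimality, the result is connected and its split vertices have degree at least $2$. The equations \eqref{eqrel} on it have a one-dimensional solution space, so it has at most one more edge than split vertices. Hence the even number $\#\{\text{free ends}\}+\sum_s(\deg s-2)$ is $0$ or $2$. By minimality, a cycle properly contained in it is unbalanced. We list the possibilities and solve \eqref{eqrel}, giving values up to factors $\pm\zeta^i$.
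\begin{itemize}
\item A balanced cycle, or a path with both ends at the same fixed vertex. We scale all values to be $\theta$.
\item Three paths between two split vertices. The equations are $\sum y_i=\sum\xi_iy_i=0$ for distinct $p$-th roots of unity $\xi_i$, with solution $(\xi_2-\xi_3,\xi_3-\xi_1,\xi_1-\xi_2)$.
\item Two cycles with one common split vertex. The equation $(1-\zeta^a)y_1+(1-\zeta^b)y_2=0$ gives the values $1-\zeta^b$ and $1-\zeta^a$.
\item A path joining two disjoint objects, each a fixed vertex or an unbalanced cycle. The values are $1$ on the path and $1/(1-\zeta^a)$, $1/(1-\zeta^b)$ on the cycles.
\end{itemize}
By Lemma \ref{lemgen}, the first three have type (I) and the last has type (II).
\end{proof}

From now on circuits are scaled in this way. For $v\in M$ define
$$
\kappa_f(v)=\begin{cases}0&\text{if }f(v)=0,\\ 1&\text{if }f(v)\notin\theta f(M),\\ k&\text{if }0\ne f(v)\in\theta f(M).\end{cases}
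$$

\begin{lem}\label{lemform}
For each circuit $f$ there is a $G$-invariant form $Q_f$ on $W_\RR$, pulled back by $f$ from a positive definite form on $K\otimes\RR$, such that $Q_f\ge\kappa_f$ on $M$, with equality at every $\ep_e$. If $f$ has type (II) and $p\le11$, then $Q_f=\|f\|^2/\rho$.
\end{lem}
\begin{proof}
By Lemma \ref{lemnorm}, we can take $\alpha\circ f$ for type (I), and $\|f\|^2/\rho$ for type (II) with $p\le11$. Suppose $f$ has type (II) and $p\ge13$, so that $k=1<\rho$. Since $1-\zeta^{-a}=-\zeta^{-a}(1-\zeta^a)$, we may choose $b\not\equiv\pm a$. Then $u=(1-\zeta^a)(1-\zeta^b)$ has $\alpha(u)=2$. Put
$$
Q_f(v)=\frac{(\rho-1)\,\alpha(ux)+\|x\|^2}{2\rho-1},\qquad x=f(v).
$$
The pair $(\alpha(ux),\|x\|^2)$ is at least $(2,1)$ for $x\in\OO\setminus0$, and at least $(1,\rho)$ for $x\in\theta^{-1}\OO\setminus\OO$. Both bounds give $Q_f\ge1$, and they are attained at the values listed in (II).
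\end{proof}

\section{Weights on the monodromy lattice}\label{secweights}

A \emph{weight} is a function $N=\sum w_f\kappa_f$ on $M$, where the $f$ are circuits and $w_f\ge0$. Its \emph{associated form} is $Q=\sum w_fQ_f$. We have $Q\ge N$, with equality at each $\ep_e$. If $N\ge1$ on $M\setminus0$, then the circuits with $w_f>0$ have no common kernel, so $Q\in\cK(M)$.

An \emph{FS bridge} is an edge that forms an FS bond by itself. Put $\ell_e=\theta^{-1}\ep_e\in M$ for such an edge, and $\ell_e=\ep_e$ for the others. A weight is \emph{calibrated} if $N\ge1$ on $M\setminus0$ and $N(\ell_e)\le1$ for all $e$.

\begin{pro}\label{prokey}
A $G$-graph with no FS bond $B$ such that $2\le|B|<m$ has a calibrated weight.
\end{pro}

\begin{proof}
In Steps 1--4 we assume that there is no FS bridge. Then every essential cut has at least $m$ edges; call it \emph{tight} if it has exactly $m$. A tight cut is an FS bond, since it contains one. We use induction on $|E|$, the case $E=\emptyset$ being trivial.

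The hypothesis passes to $\Gamma/e$. If $\ep_e\in W(\Gamma/e)$, then $\Gamma/e$ has the same lattice as $\Gamma$, and its circuits are circuits of $\Gamma$. In this situation $N_e$ denotes a calibrated weight of $\Gamma/e$. It is calibrated for $\Gamma$ as soon as $N_e(\ep_e)\le1$.

\smallskip\noindent\emph{Step 1: Small cuts.}
If $\ep_e=0$, or $\ep_e=\pm\zeta^i\ep_{e'}$ with $e'\ne e$, then $N_e$ is calibrated. One of these happens if a cut with at most two edges has a balanced side, as we see by summing \eqref{eqrel} over a sheet. So we may assume that all $\ep_e$ are nonzero and that every cut with at most two edges is essential. In particular there are no bridges, and if $m\ge3$, all cuts have at least three edges.

\smallskip\noindent\emph{Step 2: An edge $e$ lies in no tight cut.}
Then $\Gamma-e$ satisfies the hypothesis. By Lemma \ref{lemops}(2), a calibrated weight for it pulls back to a weight $N'$ on $M$. This weight vanishes on $K\ep_e$, is at least $1$ off that line, and is at most $1$ on all $\ep_{e'}$. If $\ep_e\in W(\Gamma/e)$, put
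$$
N=(1-\lambda)N'+\lambda N_e,\qquad\lambda=1/N_e(\ep_e)\le1.
$$
Otherwise there is a circuit $f$ with support $\{e\}$, and we put $N=N'+\kappa_f/\kappa_f(\ep_e)$. In both cases $N(\ep_e)=1$, all $N(\ep_{e'})\le1$, and $N\ge1$ on $M\setminus K\ep_e$. Now let $0\ne x\ep_e\in M$. Since $\ep_e\notin\theta M$, the $\theta$-adic valuation of $x$ is nonnegative. Thus $\kappa_f(x\ep_e)\ge\kappa_f(\ep_e)$ for every circuit $f$, and $N(x\ep_e)\ge1$.

So we may assume that every edge lies in a tight cut. In particular there are no loops, and split vertices have degree at least $3$.

\smallskip\noindent\emph{Step 3: A side $Y$ of a tight cut contains no fixed vertex.}
Choose $Y$ minimal. As $Y$ is unbalanced, it contains a cycle. Take an edge $e$ of this cycle and a tight cut $\delta X\ni e$. Put
$$
Y_1=Y\cap X,\quad Y_2=Y\setminus X,\quad Y_3=Y^c\cap X,\quad Y_4=Y^c\setminus X,
$$
and let $d_{ij}$ be the number of edges between $Y_i$ and $Y_j$. The cycle gives $d_{12}\ge2$. By minimality, $Y_3$ and $Y_4$ are nonempty, so $d_{34}\ge1$ because $Y^c$ is connected. Hence $m\ge3$, and all cuts have at least three edges.

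Suppose a side of a tight cut is divided into nonempty parts $U,U'$ joined by at most one edge. Then one part, say $U$, is unbalanced. So $|\delta U|\ge m$ and $|\delta U'|\le m+2-|\delta U|\le2$, which is impossible. Therefore $d_{12},d_{34},d_{13},d_{24}\ge2$. As
$$
4\ge m=d_{12}+d_{34}+d_{14}+d_{23}=d_{13}+d_{24}+d_{14}+d_{23},
$$
we get $p=2$, $d_{12}=2$ and $|\delta Y_1|=|\delta Y_2|=4$. By minimality, $Y_1$ and $Y_2$ are balanced, so deleting $e$ makes $Y$ balanced. Summing \eqref{eqrel} over a sheet of this subgraph gives $2\ep_e=\sum_{e'\in\delta Y}\pm\ep_{e'}$. So $\ep_e$ is a cut vector of $Y$, and $N_e$ is defined. Its associated form satisfies $\sum_{\delta Y}Q(\ep_{e'})\le4$. By Lemma \ref{lemavg}, $N_e(\ep_e)\le Q(\ep_e)=1$.

\smallskip\noindent\emph{Step 4: Every tight cut has fixed vertices on both sides.}
Lemma \ref{lempaths} now applies to $(\Gamma,T)$. It gives cyclic orders on the edges at the split vertices, and a family of paths $P$ between distinct fixed vertices, with masses $w_P$. The paths through a given edge have total mass $1$. Their distribution is obtained by extending the edge in both directions, taking at each split vertex either of the two neighboring edges with probability $\frac12$.

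Each $P$ supports a circuit $f_P$ of type (II), equal to $1$ on the edges of an oriented lift of $P$. Put $N=\frac1k\sum w_P\kappa_{f_P}$. Then $N(\ep_e)=1$ for all $e$. Let $0\ne v\in M$, and write $v\equiv\sum_{t\in T}c_t\gamma_t$ modulo $\sum\OO\ep_e$, with $c_t\in\OO$. For a path from $t$ to $t'$,
\begin{equation}\label{eqclass}
f_P(v)\equiv\theta^{-1}(c_t-c_{t'})\pmod{\OO}.
\end{equation}
If the $c_t$ are not all congruent modulo $\theta$, then Lemma \ref{lempaths}(2) gives $N(v)\ge m/k\ge1$. Otherwise all $f_P(v)$ lie in $\OO$, and $N(v)$ is the mass of the paths with $f_P(v)\ne0$. Suppose that this mass is less than $1$.

Write $v=\sum_ex(\te)[\te]$, where $x$ is a $K$-valued function on the oriented edges of $\tG$ that changes sign with the orientation and satisfies $x(\sigma\te)=\zeta^{-1}x(\te)$. Then $f_P(v)$ is the sum of $x$ along the lift of $P$. Let the random variable $\beta(\te)$ be the sum of $x$ along the lifted random walk that starts with $\te$ and stops on reaching a fixed vertex.

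Let $\te_1,\dots,\te_d$ be the edges leaving a lift $\tilde s$ of a split vertex $s$, in cyclic order, and sample the $\beta(\te_i)$ independently. The paths through $s$ with $f_P(v)\ne0$ have mass
$$
\tfrac12\sum_{i\in\ZZ/d}\Pr\big(\beta(\te_i)\ne\beta(\te_{i+1})\big).
$$
A nonconstant cyclic sequence changes value at least twice. So no two of the $\beta(\te_i)$ can be distinct constants. By induction on the maximal length of the walk, every $\beta(\te)$ is therefore a constant. Over a split vertex, this constant depends only on the source of $\te$. If the source is fixed, it is zero, since the paths starting with $e$ have mass $1$.

Thus $\beta(\te)=\psi(\text{source of }\te)$ for a function $\psi$ that vanishes at fixed vertices and satisfies $\psi(\sigma\tilde s)=\zeta^{-1}\psi(\tilde s)$. It follows that $x(\te)=\psi(\text{source})-\psi(\text{target})$. Then $v=0$ by \eqref{eqrel}, a contradiction.

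\smallskip\noindent\emph{Step 5: FS bridges.}
We finish by induction on their number. Let $b$ be one, and use the notation of Lemma \ref{lemops}(3). In $\Gamma_i$, the edge $b$ runs from a vertex $s$ to a fixed vertex of degree one. Replace $b$ and that fixed vertex by a loop $l$ at $s$, with a lift $\tilde l$ running from $\tilde s$ to $\sigma^{-1}\tilde s$. By \eqref{eqrel} and Lemma \ref{lemgen}, the substitution $[\tilde b]=\theta[\tilde l]$ identifies the lattices and the circuits of the two graphs. The FS bonds of the new graph are those of $\Gamma_i$ other than $\{b\}$. By induction, $\Gamma_i$ therefore has a calibrated weight $N_i$.

A circuit through $b$ has type (II). We scale it so that $f(\ep_b)=1$, and then $\kappa_f(\ell_b)=1$. So in each $N_i$, the coefficients of the circuits through $b$ add up to $1$. Two such circuits $f_1,f_2$ glue to a circuit $f$ of $\Gamma$, with kernel $\ker f_1\oplus\ker f_2$ and $f(M)=\theta^{-1}\OO$. Give it the coefficient $w_{f_1}w_{f_2}$. Extend the circuits avoiding $b$ by zero, keeping their coefficients. The resulting weight $N$ restricts to $N_i$ on $M_i$.

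It remains to bound $N(v)$ for $v=v_1+v_2\notin M_2$, with $v_i\in M_i$. Then $v_1\notin K\ep_b$. Summing over the circuits $f_2$ through $b$, we get
$$
N(v)\ge\sum_{f_2}w_{f_2}\,N_1\big(v_1+f_2(v_2)\ep_b\big)\ge1,
$$
because each $v_1+f_2(v_2)\ep_b$ is a nonzero element of $M_1$.
\end{proof}

\section{The indeterminacy locus}\label{secind}

\begin{teo}\label{teoind}
For every prime $p$ and all $g$ and $r$, the Prym map $P^P:\overline R\dashrightarrow\bar A^P$ satisfies
$$
Ind(P^P)=\bigcup_{2\le n<12/(p+1)}\FS_n .
$$
In particular, $P^P$ is a morphism if $p\ge5$.
\end{teo}

\begin{teo}\label{teoopt}
If $r=0$, then $Ind(P^P)\subseteq Ind(P^\Sigma)$ for every toroidal compactification $\bar A^\Sigma$. Hence for \'etale covers with $g\ge3$, the Prym map extends to a morphism to some toroidal compactification if and only if $p\ge5$.
\end{teo}

Both theorems use the following obstruction, which for $p=2$ goes back to \cite{fs}. The idea of playing two finite symmetry groups against each other is familiar from crystallography \cite{bczz}.

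\begin{lem}\label{lemobs}
Let $B$ be an FS bond with $n$ edges, where $2\le n<k$, and let $M_0$ be as in Lemma \ref{lemops}(3). Then $\RR_{\ge0}\langle q(\ep_e)\rangle_{e\in B}$ lies in no cone of a $\GL_\OO(M_0)$-invariant admissible fan.
\end{lem}
\begin{proof}
Here $p\le3$. Consider the Hermitian form $h=\sum c_iy_i\bar y_i$ on $K^B$, with $c=(1,\dots,1,k-n+1)$. The vectors $u_i=\ep_i$ for $i<n$ and $u_n=\theta^{-1}(1,\dots,1)$ form an $\OO$-basis of $M_0$. They satisfy $h(u_i,u_i)=1$, $h(u_i,u_j)\in\theta^{-1}\OO$ and $h(u_i,u_n)\ne0$. So the unitary reflections $v\mapsto v-\theta h(v,u_i)u_i$ preserve $M_0$. Together with the scalar $\zeta$ they generate a finite subgroup of $\GL_\OO(M_0)$.

This group is irreducible on $(M_0)_\RR$, since a nonzero invariant subspace contains one $u_i$ and hence all of them. It therefore fixes only one line of $\Sym^2(M_0)_\RR$ pointwise, namely the line through $q'=\sum c_i^{-1}q(\ep_i)$, which is dual to $h$. Since $k-n+1>1$, permuting the coordinates gives a second such group, whose fixed point $q''$ is not proportional to $q'$.

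Suppose $\tau$ is the smallest cone of the fan containing all $q(\ep_i)$. Then $q'$ and $q''$ lie in its relative interior, so both groups preserve $\tau$. Both then fix the sum of the primitive generators of its rays, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoind}]
The integers $n$ in the statement are those with $2\le n<m$. The perfect cone fan of $M_0$ is $\GL(M_0)$-invariant. So Fact \ref{fact}, Proposition \ref{promon} and Lemma \ref{lemobs} give $\FS_n\subseteq Ind(P^P)$ for these $n$.

For a cover outside these loci, Proposition \ref{prokey} gives a calibrated weight on the reduced graph. Let $Q\in\cK(M)$ be its associated form. We show that each $q(\ep_e)$ lies in $\tau(Q)$. If $e$ is not an FS bridge, then either $\ep_e=0$ or $Q(\zeta^i\ep_e)=1$ for all $i$, and we are done. If $e$ is an FS bridge, then the circuits through $e$ have type (II), take a value $\pm\zeta^i$ at $\ep_e$, and have coefficients adding up to $1$. For $p\ge13$ this gives $Q(\ep_e)=1$. For $p\le11$ it gives $Q(x\ep_e)=\|x\|^2/\rho$. So $Q=1$ on all the vectors $\zeta^i\ep_e/(1-\zeta^a)\in M$, and $q(\ep_e)\in\tau(Q)$ by \eqref{eqgalois}. Now apply Fact \ref{fact}.
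\end{proof}

\begin{proof}[Proof of Theorem \ref{teoopt}]
We may assume $p\le3$, so that $\OO$ is a principal ideal domain. By Lemma \ref{lemobs}, it suffices to show that each element of $\GL_\OO(M_0)$ extends to an element of $\Sp(H)$.

A connected \'etale $G$-cover of a surface of genus $g$ is trivial over $g-1$ handles. Lifting these handles identifies $H$ with $\OO^{g-1}\oplus\OO^{g-1}$, and the polarization with a multiple of the trace of the unimodular skew-Hermitian form
$$
\omega\big((x,y),(x',y')\big)=\sum_i(x_i\bar y'_i-y_i\bar x'_i).
$$
The submodule $M_0$ is primitive and $\omega$-isotropic. Choose vectors of $H$ dual to a basis of $M_0$. Every $\omega(z,z)$ has the form $c-\bar c$ with $c\in\OO$. So we can correct these vectors by elements of $M_0$ until they span an isotropic submodule $M_0'$. Then $H=M_0\oplus M_0'\oplus(M_0\oplus M'_0)^\perp$. An automorphism of $M_0$ extends by its inverse adjoint on $M'_0$ and the identity on the last summand.
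\end{proof}

\begin{rem}
Let $p\ge5$. For cyclic covers of degree $p^s$, the primitive Prym variety is the quotient of $J\tC$ by the image of $J(\tC/G)$, where $G$ is the subgroup of order $p$. The logarithms of its monodromies are sums of those for $\tC\to\tC/G$. So its period map to the perfect cone compactification is also a morphism. We do not know the indeterminacy locus when the degree has two distinct prime factors.
\end{rem}

\begin{rem}\label{remother}
The homology of $(\ker\operatorname{Nm})^0$ meets $W$ in $\theta M(\Gamma')$, where $\Gamma'$ is formed like the reduced graph but without identifying the vertices that carry ramification points. For $p\le3$ we have $q(\theta v)=kq(v)$. So Theorems \ref{teoind} and \ref{teores} also hold for the perfect cone fan of this lattice, with FS bonds taken in $\Gamma'$.

For $p\ge5$ this other fan does not give a morphism. Indeed, at a general point of $\FS_2$ with $r=0$ the lattice is $L=\{y\in\OO^2:y_1\equiv y_2\bmod\theta\}$, and $\alpha(y_1)+\|y_2\|^2$ lies in $\cK(L)$. If $\tau(Q)$ contained both $q(\ep_i)$, then \eqref{eqnormal} and symmetry would give $\langle Q,q(\ep_i)\rangle\le\alpha(1)<\frac12$. This is impossible, as $q(\ep_1)+q(\ep_2)$ is the mean of the squares of the vectors $(\zeta^i,\zeta^j)\in L$. We do not determine the indeterminacy locus for this fan.
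\end{rem}

\section{The minimal resolution}\label{secres}

For a $G$-graph, write $x(B)=\sum_{e\in B}x_e$, and define the polyhedron
$$
\Pi=\big\{x\in\RR_{\ge0}^E:\ x_e\ge1\text{ if }\ep_e\ne0,\quad x(B)\ge k\text{ for every FS bond }B\big\}.
$$
For a reduced graph, $\tG$ is connected. By \eqref{eqrel} and the proof of Lemma \ref{lemops}, we then have $\ep_e=0$ exactly when $\Gamma-e$ has a balanced component.

\begin{teo}\label{teores}
For every prime $p$ and all $g$ and $r$, the minimal toric resolution of $P^P$ at a cover with reduced graph $\Gamma$ is given by the normal fan of $\Pi$. That is, it subdivides the orthant into the domains of linearity of
$$
a\longmapsto\min_{x\in\Pi}\ \sum_{e\in E}a_ex_e .
$$
\end{teo}

\begin{proof}
Call $x\in\RR^E$ \emph{realizable} if some $G$-invariant $Q\in\cK(M)$ has $Q(\ep_e)\le x_e$ for all $e$. We will show that, for every $G$-graph, the realizable points are exactly those of $\Pi$. This suffices. Indeed, if $\bar Q$ is the $G$-average of $Q\in\cK(M)$, then $\langle Q,\mu(a)\rangle=\sum a_e\bar Q(\ep_e)$. By \eqref{eqnormal}, $\mu^{-1}\tau(Q)$ is then the normal cone of $\Pi$ at the point $(\bar Q(\ep_e))_e$, and every vertex of $\Pi$ is such a point.

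Realizable points lie in $\Pi$. For $p\le3$ this is Lemma \ref{lemavg}. For $p\ge5$ only FS bridges need checking, and \eqref{eqgalois} applies.

The realizable set is convex and closed under increasing coordinates. So it remains to realize each vertex $x$ of $\Pi$. For $p\ge5$ there is one vertex, and the form in the proof of Theorem \ref{teoind} realizes it. Let $p\le3$, and use induction on $|E|$. The point $x$ restricts to a point of the polyhedron of any contraction, so we may assume that all $\ep_e\ne0$. Call an FS bond \emph{active} if $x(B)=k$, and let $F=\{e:x_e\notin\ZZ\}$.

\smallskip\noindent\emph{Case 1: $F=\emptyset$.}
Replace each lift of $e$ by $x_e$ parallel copies. Every FS bond of the new graph $\Gamma^+$ has at least $m$ edges. So Proposition \ref{prokey} gives an invariant $Q\in\cK(M(\Gamma^+))$ with $Q(\ep_{e'})\le1$ for all its edges $e'$. Pullback embeds $M$ in $M(\Gamma^+)$ and sends $\ep_e$ to the sum of its copies. If $x_e>1$, then $e$ lies in an active bond, because $x$ is a vertex. Its copies are then orthogonal by Lemma \ref{lemavg}. So $Q(\ep_e)\le x_e$.

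\smallskip\noindent\emph{Case 2: Some active bond $B$ meets $F$ and has an edge inside each side.}
Use the notation of Lemma \ref{lemops}(3). By induction, forms $Q_i$ realize $x$ on $\Gamma_i$ for $i=1,2$. By Lemma \ref{lemavg}, both restrict to $Q_0=\sum_Bx_e\|y_e\|^2$ on $W_0$. We claim that every $y\in(W_0)_\RR$ has squared distance at most $\frac12$ from $M_0$.

For $p=2$, the squared distances from a real number to $\ZZ$ and to $\ZZ+\frac12$ add up to at most $\frac14$. Since $x(B)=4$, the claim follows.

For $p=3$, an active bond meeting $F$ consists of two edges of $F$. So we can move $x$ inside $\Pi$ by $x_e\mapsto x_e\pm\eta(x_e-\frac32)$ for $e\in F$ and small $\eta$. Hence $x_e=\frac32$ on $F$. Each of the two coordinates of $y$ lies in a triangle of the hexagonal lattice $\theta^{-1}\OO$. The vertices of such a triangle represent the three classes $c\in\theta^{-1}\OO/\OO$, and its squared side length is $\frac13$. Let $\lambda,\lambda'$ be the barycentric coordinates of $y_1,y_2$. The pair of vertices of class $c$ is a point of $M_0$, at squared distance
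$$
\tfrac14\big(2+|\lambda|^2+|\lambda'|^2-2(\lambda_c+\lambda'_c)\big)
$$
from $y$. If $c$ maximizes $\lambda_c+\lambda'_c$, then this sum is at least $|\lambda|^2$ and at least $|\lambda'|^2$. This proves the claim.

Let $Q$ extend $Q_1$ and $Q_2$ so that the orthogonal complements of $W_0$ in $(W_1)_\RR$ and $(W_2)_\RR$ are mutually orthogonal. A vector of $M$ outside $M_1\cup M_2$ has the form $v_1+v_2$ with $v_i\in M_i\setminus M_0$. Since $Q_i\ge1$ on $v_i+M_0$, the claim shows that the component of $v_i$ orthogonal to $W_0$ has $Q_i\ge\frac12$. Thus $Q(v_1+v_2)\ge1$.

\smallskip\noindent\emph{Case 3: $F\ne\emptyset$, and Case 2 does not apply.}
Every active bond meeting $F$ is now $\delta\{t\}$ for a fixed vertex $t$. Each contains at least two edges of $F$, since $k$ is an integer. There are at least $|F|$ such bonds, since $x$ is a vertex. Counting incidences shows that $F$ is a disjoint union of cycles through exactly these vertices $t$. The cycles are odd, as otherwise we could perturb $x$ with alternating signs. The equations $x(\delta\{t\})=k$ then force $x_e\in\frac12+\ZZ$, so $x_e\ge\frac32$ on $F$.

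We have $W=W(\Gamma/F)\oplus K^F$. Let $Q'$ realize $x$ on $\Gamma/F$, and put $Q(v'+y)=Q'(v')+\sum_Fx_e\|y_e\|^2$. Let $v=v'+y$ be a nonzero element of $M$. If $y=0$, or if $0\ne y\in\OO^F$, then clearly $Q(v)\ge1$. Otherwise, \eqref{eqclass} applied to the edges of $F$ shows that at least two $y_e$ lie in $\theta^{-1}\OO\setminus\OO$. They contribute at least $3/k$. Also $\theta v'\in M(\Gamma/F)$, so if $v'\ne0$, then $Q(v)\ge4/k\ge1$.

If $v'=0$, then $v$ lies in the lattice of $\Gamma/(E\setminus F)$, all of whose vertices are fixed. By Lemma \ref{lemgen}, the edges with $y_e\notin\OO$ contain a cut of this graph. The cut is essential, so it contains an FS bond $B$, and $Q(v)\ge x(B)/k\ge1$.
\end{proof}

\begin{rem}
For $p=2$ and the graphs $FS_2$ and $FS_3$, the vertices of $\Pi$ are the permutations of $(1,3)$ and of $(1,1,2)$. This recovers the blow-ups in \cite[Thm.~8.1]{cghl}.

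For $p=3$, all walls can be listed. Group the non-bridge edges into classes, two edges being equivalent if they form a cut. Deleting a class leaves components arranged in a ring. If $s\ge2$ of them are unbalanced, they divide the class into $s$ arcs, and the FS bonds in the class are the pairs of edges from different arcs. Let $t_i$ be the sum of the $a_e$ over the $i$-th arc, and let $t=\sum t_i$. The class contributes $\min(\frac32t,\,2t-t_1,\dots,2t-t_s)$ to the function in Theorem \ref{teores}, and all other contributions are linear. So the walls are $2t_i=t$.
\end{rem}

\appendix
\section{Paths in minimally connected graphs}\label{app}

The argument below uses Lov\'asz's method of splitting off edges in Eulerian graphs \cite{lov}, with a side condition of the kind studied by Jord\'an \cite{jor}. We give a complete proof.

Let $\Gamma$ be a connected graph with a set $T$ of \emph{terminals}. A vertex set, or its cut, \emph{separates} $T$ if both sides contain terminals. Suppose the edges at each nonterminal are cyclically ordered. A \emph{turning walk} is a walk whose interior vertices are nonterminals and whose consecutive edges are neighbors in these orders.

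\begin{lem}\label{lempaths}
Suppose that nonterminals have degree at least $3$, that every cut separating $T$ has at least $m$ edges, and that every edge lies in such a cut with exactly $m$ edges. Then the cyclic orders can be chosen so that:
\begin{enumerate}
\item no turning walk repeats a vertex;
\item if a turning path between terminals with $j$ interior vertices is given mass $2^{-j}$, then for each $\emptyset\ne T_1\subsetneq T$ the paths from $T_1$ to $T\setminus T_1$ have total mass at least $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each edge by two \emph{strands}. A partial pairing of the strand ends at each nonterminal joins the strands into trails. Let $d(X)$ be the number of trails with exactly one end in $X$; it is even. Let $d(X,X')$ count the trails between disjoint sets $X,X'$. Call the pairing \emph{valid} if $d(X)\ge2m$ whenever $X$ separates $T$. The empty pairing is valid. In a valid pairing, no trail crosses a separating cut of $m$ edges twice. Since each edge lies in such a cut, no trail repeats a vertex.

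\smallskip\noindent\emph{Choosing partners.}
Suppose a valid pairing has at least four unpaired ends at a nonterminal $s$. We claim that each of them can be validly paired with at least two of the others. Let its trail run from $s$ to $u$. Call a separating set $X$ \emph{critical} if $u\in X$, $s\notin X$ and $d(X)=2m$. Pairing with a trail from $s$ to $u'$ is valid unless $u'$ lies in a critical set. For critical sets $X,X'$ we have
$$
d(X\setminus X')+d(X'\setminus X)=4m-2d\big(X\cap X',(X\cup X')^c\big)<4m.
$$
So one of the two differences contains no terminal. Then $X\cap X'$ and $X\cup X'$ separate $T$, and $d(X\cap X')+d(X\cup X')\le4m$ shows that $X\cup X'$ is critical. Thus if critical sets exist, there is a largest one, $X$. As $d(X\cup\{s\})\ge d(X)$, at least half of the trails at $s$ end outside $X$. This proves the claim. If just two unpaired ends remain at $s$, pairing them is also valid: any value $d(X)$ that changes, with $s\notin X$, becomes the old $d(X\cup\{s\})$.

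\smallskip\noindent\emph{The cyclic orders.}
Treat the nonterminals one at a time. At $s$, reserve one strand of an edge $e_1$. Pair its other strand validly with a strand that is not reserved, belonging to an edge $e_2$. Do the same with the other strand of $e_2$, and continue, using the reserved strand last. This gives a cyclic order $e_1,e_2,\dots$ of all edges at $s$. In the end we have a valid complete pairing.

\smallskip\noindent\emph{Swapping strands.}
In a valid complete pairing, interchange the two strands of an edge $e$ at one end of $e$. We claim that the pairing stays valid. Choose a separating cut of $m$ edges through $e$, dividing $T$ into $T'$ and $T''$. Then $d(T')=d(T'')=2m$. The two trails through $e$ run from $T'$ to $T''$, and the swap exchanges their ends in $T''$. For $X\subseteq T$, the number $d(X)$ is thus unchanged unless $X$ divides both $T'$ and $T''$. In that case, before the swap,
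$$
2d(T'\cap X,T'\setminus X)=d(T'\cap X)+d(T'\setminus X)-2m\ge2m,
$$
and likewise for $T''$. These trails are not affected, so $d(X)\ge2m$ afterwards too.

Now swap at each edge independently with probability $\frac12$. Every outcome is valid. A turning walk with distinct edges is part of a trail in some outcome. Applying this to a shortest turning walk that repeats a vertex proves (1). A turning path between terminals with $j$ interior vertices occurs as a trail $2^{1-j}$ times on average. Averaging the inequality $d(T_1)\ge2m$ proves (2).
\end{proof}

\end{document}
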